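\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\title{Uniqueness and stability in acousto-optic imaging for bounded measurable diffusion and absorption maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that mechanical perturbations determine both the diffusion and the absorption coefficient of a medium, from one illumination and one scalar detector. The coefficients are only bounded and measurable, their contrast is arbitrary, and the dimension is any $d\ge2$. The data are the linear acousto-optic responses of the sample under arbitrarily small uniform compressions. The inverse map is uniformly continuous into $L^2$ on the whole admissible class, with no a priori regularity. It satisfies a Lipschitz estimate whose constant depends on the volume occupied by a change, and not on its length scale. Global H\"older stability holds when one of the two media has a H\"older continuous or stratified diffusion coefficient.
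\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35B30.}

\section{Introduction}

In acousto-optic imaging, a turbid medium is probed with light while an ultrasound wave displaces it. Reconstruction methods for smooth and piecewise smooth absorption maps were obtained in \cite{ABGNS,AGNS}. Ammari, Nguyen and Seppecher \cite{ANS} reached a subclass of $BV$, under a smallness condition on the internal data. They also set the wider goal of imaging highly discontinuous parameters with high contrast. In these three works the diffusion coefficient is a known constant.

A rough and unknown diffusion coefficient raises a different difficulty. The gradient of the light fluence then depends on the microstructure at every scale, and unique continuation is unavailable for $d\ge3$. According to the recent preprints \cite{OA,CJLT}, even the full Dirichlet-to-Neumann map fails to determine a bounded measurable conductivity in dimension three. In every dimension, homogenization prevents boundary data from being stable in $L^2$ without a priori regularity; see \cite{FKR}. The closest published results with internal data use several illuminations and assume regular or piecewise constant coefficients. We refer to \cite{BS,BM} for ultrasound-modulated optical tomography, to \cite{CFGK,BBMT} for power densities, and to \cite{NS} for photoacoustics.

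This paper treats both coefficients with no regularity, no smallness and no unique continuation. We keep the displacement model and the detector of \cite{ANS}. We add one ingredient to the experiment: it is repeated while the sample is slightly compressed.

Let $\Om\subset\R^d$, $d\ge2$, be a smooth bounded domain, and let $K\subset\Om$ be a compact convex set with nonempty interior. Fix $l>0$, $a_0\ge0$ and $\Lambda>\max(1,a_0)$. The admissible media are the measurable pairs
\[
\A=\big\{m=(\gamma,a):\ \Lambda^{-1}\le\gamma\le\Lambda,\ \ 0\le a\le\Lambda,\ \ m=(1,a_0)\text{ on }\R^d\setminus K\big\}.
\]
The light fluence $\Phi_m\in H^1(\Om)$ solves
\begin{equation}\label{pde}
-\dv(\gamma\nabla\Phi_m)+a\Phi_m=0\ \text{ in }\Om,\qquad l\partial_\nu\Phi_m+\Phi_m=g\ \text{ on }\partial\Om .
\end{equation}
The illumination $g\in L^2(\partial\Om)$ is fixed, nonnegative and nonzero. Let $\Phi_0>0$ be the fluence of the background $m_0=(1,a_0)$. We assume throughout that
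\begin{equation}\label{G}
\Phi_0\text{ is not of the form }C\exp(k\cdot x).
\end{equation}
This excludes only a finite-dimensional family of illuminations. The detector records one number,
\[
\E(m)=\frac1l\int_{\partial\Om}g\,\Phi_m .
\]
A displacement $v$ turns $m$ into $m_v=m\circ(Id+v)^{-1}$, and $\E(m)-\E(m_v)$ is the cross-correlation of \cite{ANS}. Acoustic displacements are gradients. We use only the linear response to them:
\begin{equation}\label{M}
M(m)[\chi]=\lim_{t\to0}\frac{\E(m)-\E(m_{t\nabla\chi})}{t},\qquad \chi\in C_c^\infty(\Om).
\end{equation}
The data are the functionals $M(m\circ\phi^{-1})$, where $\phi$ runs through an explicit family of affine compressions of size at most $\sigma_0$. The number $\sigma_0>0$ is arbitrarily small.

For two media $m,\tilde m\in\A$, let $\D_{\sigma_0}$ be the distance between their data (Definition \ref{data}), and put
\begin{equation}\label{delta}
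\delta=|\tilde\gamma-\gamma|+|\tilde a-a|,\qquad \mu=\|\delta\|_{L^\infty},\qquad \kappa=\frac{\|\delta\|_{L^2}}{|K|^{1/2}\mu}\in(0,1].
\end{equation}
Our main result, Theorem \ref{main}, states that
\[
\|\delta\|_{L^\infty}\le\exp(C\kappa^{-C})\,\D_{\sigma_0},
\qquad
\|\delta\|_{L^2}\le C\big(\log(2+1/\D_{\sigma_0})\big)^{-1/C}.
\]
In particular the data determine $\gamma$ and $a$. The number $\kappa^2$ is the volume fraction of the change, and no length scale enters these bounds. Theorem \ref{holder} gives global H\"older stability when $\gamma$ is H\"older continuous, or more generally stratified. The maps $a$, $\tilde a$ and $\tilde\gamma$ remain arbitrary there. The case $a=a_0=0$ is allowed, so both theorems apply to conductivities. Without compression, uniqueness fails (Proposition \ref{nonu}).

The proof has two parts. In Section 3 we consider very strong compressions, which flatten the sample. For most directions of flattening, an arbitrary measurable medium then behaves like a laminate. The response becomes a pointwise linear function of $\gamma$, $1/\gamma$ and $a$, up to an error that is uniform over $\A$. The underlying formulas are the classical ones for laminates \cite{Mi} and thin inclusions \cite{BFV}. In Section 4 we show that the data are analytic in the size of the compression, so that strong compressions never have to be applied.

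Constants $C,c>0$ depend only on the fixed objects above, on the choices made in Subsection 2.2, and, in Section 4, on $\sigma_0$. We write $\|\cdot\|_p$ for $L^p$ norms. We fix $\zeta\in C_c^\infty(\Om)$ with $0\le\zeta\le1$ and $\zeta=1$ near $K$.

\section{Preliminaries}

\subsection{The light fluence under a displacement}

For a smooth map $X$ with $X-Id$ compactly supported in $\Om$, set $J=\det DX$ and
\[
B_{m,X}(u,\varphi)=\int_\Om\Big(\gamma J\,(DX)^{-T}\nabla u\cdot(DX)^{-T}\nabla\varphi+aJu\varphi\Big)+\frac1l\int_{\partial\Om}u\varphi .
\]
We allow complex $X$. There is $\rho_0>0$ such that, whenever $\|DX-I\|_\infty\le\rho_0$, this symmetric bilinear form is bounded and satisfies $\operatorname{Re}B_{m,X}(u,\bar u)\ge c\|u\|_{H^1}^2$. Let $u$ solve $B_{m,X}(u,\cdot)=\ell$, where $\ell(\varphi)=l^{-1}\int_{\partial\Om}g\varphi$, and set $\E(m;X)=\ell(u)$. This number depends holomorphically on any parameter on which $DX$ depends holomorphically. For real $X$, a change of variables gives $\E(m;X)=\E(m\circ X^{-1})$.

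We also introduce the energy-momentum tensor of Eshelby \cite{Es}:
\[
T(m,p,s)=(\gamma|p|^2+as^2)I-2\gamma\,p\otimes p,\qquad T_m=T(m,\nabla\Phi_m,\Phi_m).
\]

\begin{prop}\label{var}
Let $m,\tilde m\in\A$. If $\|DX-I\|_\infty\le\rho_0$, then $|\E(m;X)-\E(\tilde m;X)|\le C\mu$. The limit \eqref{M} exists, it depends only on the restriction of $\nabla\chi$ to $K$, and
\begin{equation}\label{MT}
M(m)[\chi]=\int_\Om T_m:D^2\chi .
\end{equation}
\end{prop}

\begin{proof}
By symmetry, $\ell(u)-\ell(\tilde u)=(B_{\tilde m,X}-B_{m,X})(u,\tilde u)$, which gives the first bound. The same identity shows that the derivative of $\E(m;Id+tv)$ at $t=0$ is $-\dot B(\Phi_m,\Phi_m)$. The derivatives of $J$ and of $J(DX)^{-1}(DX)^{-T}$ are $\dv v$ and $(\dv v)I-Dv-Dv^T$. This proves \eqref{MT}. Finally, $m_{tv}=m$ for small $t$ if $v$ vanishes on $K$.
\end{proof}

Thus $M(m)=\dv\dv T_m$ is a distribution supported in $K$. For $\gamma=1$ and $a\in BV$ it equals $\dv(\Phi_m^2Da)$, which is the internal datum $\Delta\Psi$ of \cite{ANS}. The spherical waves of that paper are gradients of radial functions, so the responses to them give the spherical means of $M(m)$. These determine $M(m)$ as soon as the centers cover a closed surface around $K$ \cite{KK}. We take this focusing step for granted and measure errors on $M(m)$.

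\subsection{The compressions and the data}

The function $|\nabla\log\Phi_0|$ is not constant in the interior of $K$. Otherwise $\Delta\log\Phi_0=a_0-|\nabla\log\Phi_0|^2$ would be constant there too. Bochner's formula would give $D^2\log\Phi_0=0$, contradicting \eqref{G} by analyticity. We can therefore fix interior points $x_1,x_2$ of $K$ with
\begin{equation}\label{two}
|\nabla\Phi_0(x_1)|/\Phi_0(x_1)\ne|\nabla\Phi_0(x_2)|/\Phi_0(x_2).
\end{equation}
Choose $r\le R$ with $\overline B(x_j,r)\subset K\subset\overline B(x_j,R)$ for $j=1,2$, and let $\theta=r/R$. For a unit vector $n$ and $\sigma\ge0$, define
\[
\phi_\sigma(x)=x_j+\exp(-\sigma H)(x-x_j),\qquad H=I+\theta\,n\otimes n .
\]
We use the notation
\[
\lambda=\exp(-\sigma),\qquad\e=\exp(-\theta\sigma)\ge\lambda,\qquad V=\lambda^d\e=\det D\phi_\sigma .
\]
The map $\phi_\sigma$ shrinks all lengths by $\lambda$, and lengths along $n$ by a further factor $\e$. Since $\lambda(1-\e)\le\theta(1-\lambda)$, the point $\phi_\sigma(x)$ is a convex combination of $x\in K$ and a point of $\overline B(x_j,r)$. Hence $\phi_\sigma(K)\subset K$. We write $f^\phi=f\circ\phi^{-1}$, so that $m^{\phi_\sigma}\in\A$.

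\begin{de}\label{data}
The distance between the data of $m$ and $\tilde m$, for compressions up to $\sigma$, is
\[
\D_\sigma=\sup\big|M(\tilde m^{\phi_s})[\chi]-M(m^{\phi_s})[\chi]\big|.
\]
The supremum is over $j\in\{1,2\}$, unit vectors $n$, $s\in[0,\sigma]$, and $\chi\in C_c^\infty(\Om)$ with $\|D^2\chi\|_\infty\le1$.
\end{de}

The last condition says that the response is measured per unit of acoustic strain.

\subsection{Stratified diffusion maps}

\begin{de}\label{strat}
The map $\gamma$ is \emph{stratified} if $\gamma(x)=\beta(x,\psi(x))$, where:
\begin{itemize}
\item $\psi\in C^2(\R^d)$ has bounded first and second derivatives, and $n_0\cdot\nabla\psi\ge c_0>0$ for some unit vector $n_0$;
\item $\beta(x,s)$ is bounded, Borel, and $\alpha$-H\"older continuous in $x$ uniformly in $s$, for some $\alpha\in(0,1)$.
\end{itemize}
\end{de}

Every H\"older continuous $\gamma$ is stratified. A stratified map may also have large jumps across infinitely many curved level surfaces of $\psi$.

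\section{Recovering the coefficients from strongly compressed states}

The goal of this section is to bound $\delta$ by $\D_\sigma$ for large $\sigma$. We proceed in five steps. The first three give an explicit approximation of the tensor $T$ in a flattened sample. The fourth extracts one of its components from the data, and the fifth separates diffusion from absorption.

Fix $m\ne\tilde m$ in $\A$, an index $j$ and $\sigma\ge0$. Write $\phi=\phi_\sigma$ and $S=\phi(K)$, and set
\[
f_1=\tilde\gamma-\gamma,\qquad f_2=1/\tilde\gamma-1/\gamma,\qquad f_3=\tilde a-a .
\]
The direction $n$ varies in a fixed open spherical cap $\mathcal O$, on which constants may depend. We denote by $\langle\cdot\rangle$ the average over $n\in\mathcal O$.

\subsection{Step 1: Singular integrals of flattened functions}

Let $\Pi=\nabla\Delta^{-1}\dv$ be the matrix Fourier multiplier with symbol $\xi\otimes\xi/|\xi|^2$. Put
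\[
Q=\sum_{i=1}^3\|(\Pi-n\otimes n)f_i^\phi\|_2 .
\]

\begin{lem}\label{flat}
We have $\|\delta^\phi\|_2^2=V\|\delta\|_2^2$ and $\langle Q^2\rangle\le C\e V\|\delta\|_2^2$.
\end{lem}

\begin{proof}
The first identity is a change of variables. The compression sends a frequency $\xi=\xi'+(\xi\cdot n)n$ to a multiple of $\e\xi'+(\xi\cdot n)n$. For $|\xi|=1$, the squared Hilbert--Schmidt norm of the symbol of $\Pi-n\otimes n$ at that frequency is
\[
\frac{2\e^2|\xi'|^2}{\e^2|\xi'|^2+(\xi\cdot n)^2}\le\frac{2\e^2}{\e^2+(\xi\cdot n)^2}.
\]
The average of the right side over $n$ is at most $C\e$, uniformly in $\xi$. Plancherel's theorem and $|f_i|\le C\delta$ finish the proof.
\end{proof}

\subsection{Step 2: The fluence in a flattened sample}

Let $u$ and $\tilde u$ be the fluences of $m^\phi$ and $\tilde m^\phi$. Put
\[
U=\Phi_0(x_j),\qquad E=\nabla\Phi_0(x_j)=E'+E_nn,\qquad E'\perp n .
\]
A laminate with normal $n$ would carry the gradient $L$ below, or $\tilde L$ for the second medium:
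\[
L=E'+\frac{E_n}{\gamma^\phi}\,n,\qquad \tilde L=L+hn,\qquad h=E_nf_2^\phi .
\]
We measure the deviation from this behavior by
\[
\varrho=\begin{cases}|\nabla u-L|+|u-U|&\text{on }S,\\ |\nabla(u-\Phi_0)|+|u-\Phi_0|&\text{on }\Om\setminus S,\end{cases}
\qquad
b=|\nabla(\tilde u-u)-hn|+|\tilde u-u| .
\]

\begin{lem}\label{field}
The following estimates hold:
\begin{align}
\|b\|_2^2&\le C\big(Q^2+\e V\|\delta\|_2^2+\|\delta^\phi\varrho\|_2^2\big),\label{b}\\
\langle\|\varrho\|_2^2\rangle&\le C\e V.\label{rho}
\end{align}
\end{lem}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $\Delta$, and let $z=\partial_n\Gamma*h$. Then $\nabla z=\Pi(hn)$, so $\|\nabla z-hn\|_2\le CQ$.

Define $p$ by $1/p=1/2+1/(2d)$. Since $|S|\le C\lambda^d$, H\"older's inequality gives
\[
\|\delta^\phi\|_p\le C\lambda^{1/2}\|\delta^\phi\|_2\le C(\e V)^{1/2}\|\delta\|_2 .
\]
Young's inequality and the positive distance from $K$ to $\partial\Om$ give
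\[
\|z\|_{L^2(\Om)}+\|z\|_{L^2(\partial\Om)}\le C\|\delta^\phi\|_p .
\]

Let $\tilde B=B_{\tilde m^\phi,Id}$. We subtract the equations for $u$ and $\tilde u$, and use the identity $f_1^\phi L+\tilde\gamma^\phi hn=f_1^\phi E'$. For $\varphi\in H^1(\Om)$ this yields
\begin{align*}
-\tilde B(\tilde u-u-z,\varphi)={}&\int_\Om f_1^\phi E'\cdot\nabla\varphi+\int_\Om\big(f_1^\phi(\nabla u-L)+\tilde\gamma^\phi(\nabla z-hn)\big)\cdot\nabla\varphi\\
&+\int_\Om\big(f_3^\phi U+f_3^\phi(u-U)+\tilde a^\phi z\big)\varphi+\frac1l\int_{\partial\Om}z\varphi .
\end{align*}
Because $\Pi$ fixes gradients and $E'\perp n$, the first integral equals
\[
\int_{\R^d}(\Pi-n\otimes n)(f_1^\phi E')\cdot\nabla(\zeta\varphi).
\]
It is therefore at most $CQ\|\varphi\|_{H^1}$. The term with $f_3^\phi U$ is at most $C\|\delta^\phi\|_p\|\varphi\|_{H^1}$, by the embedding $H^1\subset L^{p'}$. The other terms are bounded by the Cauchy--Schwarz inequality and the estimates on $z$. Coercivity of $\tilde B$ now gives \eqref{b}.

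To prove \eqref{rho}, apply \eqref{b} to the pair $(m_0,m)$. For that pair the function $\varrho$ is at most $C\lambda$ on $S$, because $\Phi_0$ is smooth near $K$. Call $b_0$ the corresponding function $b$. Lemma \ref{flat} gives $\langle\|b_0\|_2^2\rangle\le C\e V$. For the medium $m$ we have $\varrho\le b_0+C\lambda\mathbf 1_S$, and \eqref{rho} follows.
\end{proof}

\subsection{Step 3: Approximating the energy-momentum tensor}

Set
\[
Z=T_{\tilde m^\phi}-T_{m^\phi},\qquad F=T(\tilde m^\phi,\tilde L,U)-T(m^\phi,L,U).
\]
The field $F$ vanishes outside $S$. The mixed terms in $E'\otimes n$ cancel, and we find
\begin{equation}\label{F}
F=f_1^\phi\big(|E'|^2I-2E'\otimes E'\big)+f_2^\phi E_n^2\big(I-2n\otimes n\big)+f_3^\phi U^2I .
\end{equation}

\begin{lem}\label{stress}
On $\supp\zeta$ we have
\[
|Z-F|\le C\big(b+\delta^\phi\varrho+b^2+b\varrho+\delta^\phi\varrho^2\big).
\]
Moreover $\|Z\|_{L^1(\Om\setminus K)}\le C\|b\|_2$.
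\end{lem}

\begin{proof}
On $\supp\zeta$ we have $|\nabla u|+|u|\le C+\varrho$ and $|h|\le C$. Replacing $(\nabla\tilde u,\tilde u)$ by $(\nabla u+hn,u)$ in $T_{\tilde m^\phi}$ therefore costs at most $Cb(1+b+\varrho)$.

What remains is the value at $(p,s)=(\nabla u,u)$ of
\[
T(\tilde m^\phi,p+hn,s)-T(m^\phi,p,s).
\]
This is a quadratic polynomial in $(p,s)$ whose coefficients are bounded by $C\delta^\phi$. Its value at $(L,U)$ is $F$. The two values differ by at most $C\delta^\phi\varrho(1+\varrho)$.

Outside $K$ the two media agree and $h=0$. There $|Z|\le Cb\,(|\nabla u|+|u|+|\nabla\tilde u|+|\tilde u|)$, and the fluences are bounded in $H^1(\Om)$.
\end{proof}

\subsection{Step 4: From the data to the normal component}

The data control only $\dv\dv Z$, and part of the error $Z-F$ is merely integrable. The next lemma deals with both points. Its proof is in Appendix A.

\begin{lem}\label{inv}
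Let $Z\in L^1(\Om)$ be a symmetric matrix field with $|\int Z:D^2\chi|\le\D\|D^2\chi\|_\infty$ for all $\chi\in C_c^\infty(\Om)$. Suppose that $\zeta Z=F+G_1+G_2$, with compactly supported $F,G_2\in L^2$ and $G_1\in L^1$. If $f$ vanishes outside $K$ and $|f|\le\mu$, then
\[
\|f\|_2^2\le C\Big(\|f-\Pi:F\|_2^2+\|G_2\|_2^2+\mu\|G_1\|_1+\mu\D+\|Z\|_{L^1(\Om\setminus K)}^2\Big).
\]
\end{lem}

We apply it to $f=n\cdot Fn$, with $\D=\D_\sigma$. By \eqref{F}, we have $|f|\le C\mu$ and $\|f-\Pi:F\|_2\le CQ$. Suppose that $|Z-F|\le C(g_1+g_2)$ on $\supp\zeta$, with $g_1,g_2\ge0$. We may split $\zeta(Z-F)=G_1+G_2$ with $|G_i|\le Cg_i$. Using the last assertion of Lemma \ref{stress}, we obtain
\begin{equation}\label{master}
\|n\cdot Fn\|_2^2\le C\big(\mu\D_\sigma+Q^2+\|b\|_2^2+\|g_2\|_2^2+\mu\|g_1\|_1\big).
\end{equation}

\subsection{Step 5: Separating diffusion from absorption}

By \eqref{F},
\[
(n\cdot Fn)\circ\phi=f_1|E|^2+f_3U^2-(f_1+f_2)(E\cdot n)^2 .
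\]
If $E\ne0$, the functions $1$ and $(E\cdot n)^2$ are linearly independent on $\mathcal O$. In all cases, the average of the square of this expression is therefore at least $c(f_1|E|^2+f_3U^2)^2$, at every point of $K$. By \eqref{two}, the two linear forms in $(f_1,f_3)$ obtained for $j=1,2$ are independent. Hence
\begin{equation}\label{lower}
\sum_{j=1}^2\big\langle\|n\cdot Fn\|_2^2\big\rangle\ge cV\|\delta\|_2^2 .
\end{equation}
The outcome of the five steps is the following theorem.

\begin{theo}\label{strong}
(i) For all $m,\tilde m\in\A$ and all $\sigma\ge0$,
\[
\|\delta\|_2^2\le C\exp\big((d+\theta)\sigma\big)\,\mu\,\D_\sigma+C\exp(-\theta\sigma)\,\mu^2 .
\]
(ii) If $\gamma$ is stratified, there are $\sigma_*$ and $C_*$, depending also on the bounds in Definition \ref{strat}, such that $\|\delta\|_2^2\le C_*\mu\,\D_{\sigma_*}$.
\end{theo}

\begin{proof}
(i) Take $g_2=b+\delta^\phi\varrho$ and $g_1=b^2+b\varrho+\delta^\phi\varrho^2$. Lemmas \ref{flat} and \ref{field} give
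\[
\langle Q^2+\|b\|_2^2+\|g_2\|_2^2\rangle\le C\e V\mu^2 .
\]
Together with \eqref{rho}, the Cauchy--Schwarz inequality and $\mu\le2\Lambda$, this gives $\langle\|g_1\|_1\rangle\le C\e V\mu$. Average \eqref{master} over $n$, sum over $j$, and use \eqref{lower}.

(ii) Choose $\mathcal O$ so that $n\cdot\nabla\psi\ge c_0/2$ for all $n\in\mathcal O$. By Lemma \ref{unif} in Appendix B, we have $\varrho\le\eta(\sigma)$ on $\supp\zeta$, where $\eta(\sigma)\to0$ as $\sigma\to\infty$. Once $\eta\le1$, we may take $g_2=b+\delta^\phi\varrho$ and $g_1=b^2$. Lemmas \ref{flat} and \ref{field} now bound the average of the last four terms of \eqref{master} by $C(\e+\eta^2)V\|\delta\|_2^2$. Therefore
\[
\|\delta\|_2^2\le CV^{-1}\mu\D_\sigma+C(\e+\eta^2)\|\delta\|_2^2 .
\]
For $\sigma$ large enough, the last term is absorbed by the left side.
\end{proof}

\section{Stable recovery from small compressions}

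\subsection{The continuation argument}

\begin{prop}\label{cont}
Fix $\sigma_0>0$. For all $\sigma\ge0$ and all $m\ne\tilde m$ in $\A$,
\[
\D_\sigma\le C\mu\,(\D_{\sigma_0}/\mu)^{\vartheta},\qquad\vartheta=c\exp(-C\sigma).
\]
\end{prop}

\begin{proof}
Fix $j$, $n$, $\sigma_1\in(0,\sigma]$ and $\chi\in C_c^\infty(\Om)$ with $\|D^2\chi\|_\infty\le1$. Extend $\chi$ by zero. For $s\in[0,\sigma_1]$ put
\[
\chi_s=\chi\circ\phi_{\sigma_1-s},\qquad\Theta(s)=\big(M(\tilde m^{\phi_s})-M(m^{\phi_s})\big)[\zeta\chi_s].
\]
The maps $\phi_{\sigma_1-s}$ are affine contractions, so $\|\chi_s\|_{C^2}\le C$. Hence $|\Theta(s)|\le C\D_{\sigma_0}$ for $s\le\sigma_0$. By Proposition \ref{var}, $\Theta(\sigma_1)$ is the quantity in Definition \ref{data} that we have to estimate.

Fix $s\in[0,\sigma_1]$. The formula for $\phi_\tau$ makes sense for complex $\tau$. For complex $\tau$ and $t$, let
\[
X_{\tau,t}=Id+\zeta\big(\phi_\tau-Id+t\exp(\tau H)\nabla\chi_s\big).
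\]
There is $\rho>0$, independent of $s$, $\sigma_1$, $n$ and $\chi$, such that $\|DX_{\tau,t}-I\|_\infty\le\rho_0$ for $|\tau|,|t|\le\rho$. On this polydisc the function
\[
\E(m^{\phi_s};X_{\tau,t})-\E(\tilde m^{\phi_s};X_{\tau,t})
\]
is holomorphic, and it is bounded by $C\mu$ by Proposition \ref{var}.

Suppose now that $\tau$ and $t$ are real and $s+\tau\in[0,\sigma_1]$. Since $\chi_s=\chi_{s+\tau}\circ\phi_\tau$, we have
\[
X_{\tau,t}=\big(Id+t\nabla(\zeta\chi_{s+\tau})\big)\circ\phi_\tau\qquad\text{on }\phi_s(K).
\]
A displaced medium depends only on the displacement of the set where it differs from $m_0$. So the $t$-derivative at $t=0$ of the holomorphic function above is $\Theta(s+\tau)$. By Cauchy's estimate, $\Theta$ extends holomorphically to the $\rho$-neighborhood $\mathcal U$ of $[0,\sigma_1]$, with $|\Theta|\le C\mu$. In particular $\D_{\sigma_0}\le C\mu$, and this settles the case $\sigma_1\le\sigma_0$.

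Let $\sigma_1>\sigma_0$, and let $\omega$ be the harmonic measure of the slit $[0,\sigma_0]$ in $\mathcal U\setminus[0,\sigma_0]$. Comparison with the $\rho$-neighborhood of the slit gives $\omega\ge c$ on $(\sigma_0,\sigma_0+\rho/2]$. Harnack's inequality along a chain of at most $C(1+\sigma)$ discs gives $\omega(\sigma_1)\ge c\exp(-C\sigma)$. By the two-constants theorem,
\[
|\Theta(\sigma_1)|\le C\mu\,(\D_{\sigma_0}/\mu)^{\omega(\sigma_1)}.
\]
Since $\D_{\sigma_0}/\mu$ is bounded, we may replace $\omega(\sigma_1)$ by its lower bound, at the cost of a constant.
\end{proof}

\subsection{Uniqueness and stability}

\begin{theo}\label{main}
Assume \eqref{G} and let $\sigma_0>0$. Two media in $\A$ with $\D_{\sigma_0}=0$ coincide almost everywhere. More precisely, with the notation \eqref{delta}, all $m\ne\tilde m$ in $\A$ satisfy
\begin{align}
\|\delta\|_{L^\infty}&\le\exp(C\kappa^{-C})\,\D_{\sigma_0},\label{lip}\\
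\|\delta\|_{L^2}&\le C\big(\log(2+1/\D_{\sigma_0})\big)^{-1/C}.\label{log}
\end{align}
If compressions up to $\sigma=C\log(2/\kappa)$ are available, then $\|\delta\|_{L^\infty}\le C\kappa^{-C}\D_\sigma$.
\end{theo}

\begin{proof}
Dividing Theorem \ref{strong}(i) by $|K|\mu^2$ gives
\[
\kappa^2\le C\exp\big((d+\theta)\sigma\big)\D_\sigma/\mu+C\exp(-\theta\sigma).
\]
Take $\sigma=C'\log(2/\kappa)$, with $C'$ so large that the last term is at most $\kappa^2/2$. Then $\D_\sigma\ge c\kappa^C\mu$, which is the last assertion.

Proposition \ref{cont} now gives $(\D_{\sigma_0}/\mu)^\vartheta\ge c\kappa^C$ with $\vartheta\ge c\kappa^C$. This proves \eqref{lip}, and with it uniqueness. Finally, both $\kappa$ and $\mu$ are at least $c\|\delta\|_2$, and $\|\delta\|_2\le C$. So \eqref{lip} implies $\log(2+1/\D_{\sigma_0})\le C\|\delta\|_2^{-C}$, which is \eqref{log}.
\end{proof}

\begin{theo}\label{holder}
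Assume \eqref{G} and let $\sigma_0>0$. Let $m\in\A$ have a stratified diffusion coefficient. There are $C,\vartheta>0$, depending on $m$ only through the bounds in Definition \ref{strat}, such that
\[
\|\tilde\gamma-\gamma\|_{L^2}+\|\tilde a-a\|_{L^2}\le C\,\D_{\sigma_0}^{\,\vartheta}\qquad\text{for every }\tilde m\in\A .
\]
\end{theo}

\begin{proof}
Theorem \ref{strong}(ii) and Proposition \ref{cont} with $\sigma=\sigma_*$ give $\|\delta\|_2^2\le C\mu^{2-\vartheta'}\D_{\sigma_0}^{\vartheta'}$ for some $\vartheta'\in(0,1)$. It remains to use $\mu\le2\Lambda$.
\end{proof}

\subsection{The compression cannot be omitted}

\begin{prop}\label{nonu}
Let $\Om$ and $K$ be concentric balls, $g=1$ and $a_0>0$. There are smooth media $m\ne m_0$ in $\A$ with $M(m)=M(m_0)=0$.
\end{prop}

\begin{proof}
For smooth media, $\dv T_m=|\nabla\Phi_m|^2\nabla\gamma+\Phi_m^2\nabla a$. Take a shell $r_1<r<r_2$ inside $K$, and let $\gamma=1+q(r)$ with $q\in C_c^\infty(r_1,r_2)$ small. Solve
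\[
(r^{d-1}\gamma u')'=r^{d-1}au,\qquad a'=-q'\,(u'/u)^2,
\]
starting from $u=\Phi_0$ and $a=a_0$ on $r\le r_1$.

The defect $a(r_2)-a_0$ depends smoothly on $q$. Its derivative at $q=0$ is the functional
\[
q\longmapsto\int q\,\big((\Phi_0'/\Phi_0)^2\big)'\,dr .
\]
This functional is nonzero, because $\Phi_0'/\Phi_0$ is analytic and nonconstant. The implicit function theorem, on a suitable two-dimensional space of functions $q$, gives small $q\ne0$ with zero defect. Then $m=(\gamma,a)\in\A$, the fluence $\Phi_m$ is a constant multiple of $u$, and $\dv T_m=0$.
\end{proof}

\section{Concluding remarks}

The results above bear on a question left open in \cite{ANS}, that of resolution in terms of noise. In any admissible medium, a change of constant amplitude on a set of given volume alters the data by at least a fixed multiple of that amplitude, however finely the set is divided. In a stratified medium, a change of fixed amplitude on a ball of radius $r$ alters the data by at least $cr^N$, for some $N$.

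Three limitations should be noted. In a general rough medium, the constant in \eqref{lip} is exponentially large for changes of small volume, and we do not know whether H\"older stability holds on all of $\A$. The error is measured after the focusing step, whose stability depends on the placement of the transducers. Finally, the proof uses analytic continuation, and we make no claim about its numerical performance.

\appendix

\section{Inversion of the double divergence}

\begin{proof}[Proof of Lemma \ref{inv}]
By the Hahn--Banach and Riesz theorems, there is a symmetric matrix measure $\nu$ on $\Om$, of mass at most $C\D$, with $\dv\dv(Z-\nu)=0$. Hence
\[
\dv\dv\big(\zeta(Z-\nu)\big)=2\dv\big((Z-\nu)\nabla\zeta\big)-(Z-\nu):D^2\zeta .
\]
The right side is supported at a positive distance from $K$. So the distribution $P=\Gamma*\dv\dv(\zeta(Z-\nu))$ is smooth near $K$, and there
\[
|P|\le C\big(\D+\|Z\|_{L^1(\Om\setminus K)}\big).
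\]
Denote mollification at scale $t$ by a subscript $t$. Then
\[
f_t=(f-\Pi:F)_t-\Pi:(G_2)_t+\Pi:(\zeta\nu-G_1)_t+P_t .
\]
Since $|f_t|\le\mu$, the square $f_t^2$ is at most $16$ times the sum of $\min(\mu^2,A^2)$ over the four terms $A$ on the right. We integrate over $K$.

The first two terms are handled by the $L^2$ boundedness of $\Pi$. For the third, the Calder\'on--Zygmund weak $(1,1)$ inequality \cite{St} gives $s\,|\{|A|>s\}|\le C(\D+\|G_1\|_1)$. Therefore
\[
\int\min(\mu^2,A^2)=\int_0^\mu2s\,|\{|A|>s\}|\,ds\le C\mu\,(\D+\|G_1\|_1).
\]
For small $t$, the fourth term satisfies $\min(\mu^2,P_t^2)\le C\big(\mu\D+\|Z\|_{L^1(\Om\setminus K)}^2\big)$ on $K$. Letting $t\to0$ completes the proof.
\end{proof}

\section{Uniform bounds in stratified media}

We use the following partial Schauder estimate, a special case of the results of Dong \cite{Do}. Let $\mathsf A(z',z_d)$ be bounded and uniformly elliptic on the unit ball. Assume that it is measurable in $z_d$ and $\alpha$-H\"older continuous in $z'$, uniformly in $z_d$. Let $v\in H^1(B_1)$ solve $\dv(\mathsf A\nabla v)=f\in L^\infty$. Then on $B_{1/2}$ the gradient $\nabla v$ is bounded, and $\nabla_{z'}v$ and $(\mathsf A\nabla v)_d$ are H\"older continuous. Their norms are at most $C(\|v\|_2+\|f\|_\infty)$.

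\begin{lem}\label{unif}
Let $\gamma$ be stratified, with $n\cdot\nabla\psi\ge c_0/2$ for all $n\in\mathcal O$. Then $\|\varrho\|_{L^\infty(\supp\zeta)}\to0$ as $\sigma\to\infty$. The convergence is uniform in $j$, $n\in\mathcal O$ and $a$, and depends on $\gamma$ only through the bounds in Definition \ref{strat}.
\end{lem}

\begin{proof}
The difference $u-\Phi_0$ solves an equation with bounded sources supported in $S$. Hence $\|u-\Phi_0\|_{H^1}^2\le CV$. By the De Giorgi--Nash estimate, $u$ is uniformly bounded and tends to $\Phi_0$ uniformly on compact subsets of $\Om$.

For the gradient, take $x_j$ as origin and $n$ as last axis, and let $x$ be the uncompressed variable. Introduce
\[
y=\phi(x)/\lambda=(x',\e x_d),\qquad z=(x',\e\psi(x)),\qquad v=\lambda^{-1}u(\lambda y).
\]
Then $\nabla_yv=\nabla u$, and $\dv_y(\gamma\nabla_yv)=\lambda au$ is bounded. Let $\sigma$ be large. On each unit $y$-ball meeting $\lambda^{-1}\supp\zeta$,
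\begin{equation}\label{small}
\int|\nabla u-\nabla\Phi_0|^2\,dy\le C\lambda^{-d}V=C\e .
\end{equation}

The map $y\mapsto z$ is uniformly bi-Lipschitz, and $\nabla_yz_d=(\e\nabla'\psi,\partial_d\psi)$. In the variable $z$ the coefficient becomes
\[
\mathsf A=\gamma\,(D_yz)(D_yz)^T/\partial_d\psi .
\]
For fixed $z_d$, the point $x$ is a uniformly Lipschitz function of $z'$, and $\gamma=\beta(x,z_d/\e)$. Thus $\mathsf A$ is uniformly H\"older continuous in $z'$.

We apply Dong's estimate to $v$ minus its local mean, whose $L^2$ norm is bounded by \eqref{small} and Poincar\'e's inequality. It shows that $\nabla u$ is uniformly bounded. It also shows that the two quantities
\[
\nabla_{z'}v=\nabla'u+O(\e),\qquad(\mathsf A\nabla_zv)_d=\gamma^\phi\partial_du+O(\e)
\]
are uniformly H\"older continuous in $y$.

Set $W=(\nabla'u,\gamma^\phi\partial_du)$. Then $W-\nabla\Phi_0$ is within $C\e$ of a uniformly H\"older continuous function of $y$. It tends to zero in $L^2$ on the balls above, by \eqref{small} and $|\lambda^{-1}S|\le C\e$. Hence it tends to zero uniformly on $\supp\zeta$. Outside $S$ we have $W=\nabla u$. On $S$ we have $|\nabla u-L|\le\Lambda|W-E|$ and $|\nabla\Phi_0-E|+|\Phi_0-U|\le C\lambda$. The lemma follows.
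\end{proof}

\end{document}
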